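\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ov}{\overline}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Asymmetric solutions with low Morse index]
{Asymmetric solutions with low Morse index of semilinear elliptic equations}
\author{Claude}
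\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a low Morse index does not imply any symmetry when no convexity is assumed on the nonlinearity. More precisely, in every ball or annulus in $\R^N$ we construct a polynomial $f$ and a positive solution of the Dirichlet problem for $-\Delta u=f(|x|,u)$ which is invariant under no orthogonal map other than the identity. Its Morse index is one if $N=2$ and at most $N$ if $N\geq3$. Thus the convexity hypothesis in the symmetry theorem of Pacella and Weth cannot be removed in any dimension.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

We study the Dirichlet problem
\begin{equation}\label{prob}
\begin{cases}-\Delta u=f(|x|,u)\quad&\text{in }\Omega\\
u=0&\text{on }\de\Omega
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\geq2$, is a ball or an annulus centered at the origin and $f=f(r,s)$ is smooth.

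If $\Omega$ is a ball and $f$ is nonincreasing in $r$, positive solutions are radial by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. Outside this setting even least energy solutions can be nonradial, and there are two main ways to show that some symmetry survives.

The first one applies to global minimizers of constrained variational problems. It relies on reflections or polarizations and requires no convexity (\cite{L}, \cite{SW}, \cite{BWW}, \cite{Ma}). The second one, due to Pacella \cite{P}, replaces minimality by a bound on the Morse index. It was developed by Pacella and Weth \cite{PW}, and extended to unbounded domains in \cite{GPW} and to cooperative systems in \cite{DP1}, \cite{DGP}, \cite{DP2}. In all these papers either the nonlinearity or its derivative is convex. The convexity serves to compare the linearized operator with the operator which annihilates the difference between $u$ and one of its reflections.

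It is natural to ask whether convexity is only a requirement of the proof, so that a low Morse index would force symmetry by itself. As far as we know this was undecided even for Morse index one solutions in a disk. Here we answer the question in the negative. We first fix the terminology.

\begin{definition}
A continuous function $u$ on $\Omega$ is \emph{foliated Schwarz symmetric} if, for some unit vector $e$, it is a function of $|x|$ and $x\cdot e$ only, nondecreasing in $x\cdot e$. It is \emph{asymmetric} if the identity is the only $R\in O(N)$ such that $u\circ R=u$.
\end{definition}

A foliated Schwarz symmetric function is even with respect to every hyperplane containing its axis, so it is never asymmetric.

\begin{definition}
The \emph{Morse index} $\mu(u)$ of a solution $u\in C^2(\ov\Omega)$ of \eqref{prob} is the largest dimension of a subspace of $C^1_c(\Omega)$ on which
\[
Q_u(\psi)=\int_\Omega\Big[|\nabla\psi|^2-\frac{\de f}{\de s}(|x|,u)\,\psi^2\Big]dx
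\]
is negative definite.
\end{definition}

For a single equation the known result reads as follows.

\begin{theorem}[\cite{P}, \cite{PW}, \cite{GPW}]\label{known}
Assume that $f(r,\cdot)$ is convex for every $r$, or that $\frac{\de f}{\de s}(r,\cdot)$ is convex for every $r$. Then every solution of \eqref{prob} with $\mu(u)\leq N$ is foliated Schwarz symmetric.
\end{theorem}

Our results show that without convexity no symmetry at all is left.

\begin{theorem}\label{plane}
Let $\Omega$ be a disk or an annulus in $\R^2$. There exists a polynomial $p$ such that problem \eqref{prob} with $f(r,s)=p(r^2,s)$ has a positive asymmetric solution $u\in C^\infty(\ov\Omega)$ with $\mu(u)=1$.
\end{theorem}

\begin{theorem}\label{space}
Let $\Omega$ be a ball or an annulus in $\R^N$, $N\geq3$. There exists a polynomial $p$ such that problem \eqref{prob} with $f(r,s)=p(r^2,s)$ has a positive asymmetric solution $u\in C^\infty(\ov\Omega)$ with $\mu(u)\leq N$.
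\end{theorem}

\begin{remark}[Stable solutions]\label{stable}
The index in Theorem \ref{plane} is the smallest possible, since solutions with $\mu(u)=0$ are known to be radial for every $f$. Indeed an angular derivative of $u$ solves the linearized Dirichlet problem and has zero mean. If $\mu(u)=0$ and this derivative did not vanish, it would be a sign changing first eigenfunction.
\end{remark}

\begin{remark}
For $N\geq3$ we do not determine the least Morse index of a solution which is not foliated Schwarz symmetric. Our polynomials are not explicit, and the construction uses the dependence on $|x|$. For positive solutions in a ball this dependence is necessary by \cite{GNN}.
\end{remark}

The closest examples we are aware of are due to Arioli and Koch. In \cite{AK1} they find solutions of index one and two which have none of the symmetries of a square. In \cite{AK2} they find a solution of index two in the disk whose modulus has only one reflection symmetry. In the opposite direction, Abatangelo and Terracini \cite{AT} deduce radial symmetry from an index bound for solutions which are already known to be biradial.

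The proofs have two parts. In the first one we show that a single equation in a thin spherical shell can reproduce a cooperative gradient system on $S^{N-1}$ in which each unknown interacts only with its two neighbours. A local minimum of the system under $k$ linear conditions then gives a solution of \eqref{prob} with Morse index at most $k$. Here we follow the idea of Kohn and Sternberg \cite{KS} of obtaining local minimizers from a $\Gamma$-limit.

In the second part we construct such systems. The difficulty is that a cooperative coupling tends to align the components. For $N=2$ we use three functions on the circle with ten transition layers in all, placed so that the attractions balance. This was suggested by the twisted states of rings of oscillators \cite{WSG}. For $N\geq3$ we take $N$ components close to linear functions $x\cdot e_i$, each of which costs one linear condition. A further component imposes lower bounds on the products $e_i\cdot e_j$, which keep the $e_i$ slightly on one side of a hyperplane. Two more components push the $e_i$ towards that hyperplane. The equilibrium is reached at linearly independent vectors.

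The paper is organized as follows. Section 2 contains the passage from systems on the sphere to problem \eqref{prob}. In Section 3, after some lemmas, we prove Theorem \ref{plane} and Theorem \ref{space}. In Section 4 we deduce examples for cooperative systems and for constrained minimization.

\section{\textbf{Preliminaries on systems on the sphere}}

Let $S=S^{N-1}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(S)$, $\|\cdot\|_q$ for the norm of $L^q(S)$, and $\|v\|_*^2=\|\nabla v\|^2+\|v\|^2$. We also set $s^\pm=\max\{\pm s,0\}$ and $\mathbf L^2=(L^2(S))^m$.

\begin{definition}
Let $1\leq k\leq m$. A \emph{chain of rank $k$} is a functional of $v=(v_1,\dots,v_m)\in\mathbf L^2$ of the form
\begin{equation}\label{chain}
\begin{split}
E(v)={}&\sum_{i=1}^m\int_S\big[\alpha_i|\nabla v_i|^2+P_i(v_i)\big]
+\sum_{i=1}^{m-1}\|g_i(v_i)-\tilde g_{i+1}(v_{i+1})\|^2\\
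&+\sum_{i=1}^k\Lambda_i\Big(\int_Sv_i\Big)^2 ,
\end{split}
\end{equation}
with $E=+\infty$ outside $(H^1(S))^m$. Here $\alpha_i,\Lambda_i>0$, the functions $g_i,\tilde g_i:\R\to\R$ are nondecreasing and Lipschitz, and $P_i$ is locally Lipschitz with $|P_i'(s)|\leq C(1+|s|)$. The terms of the second sum are called \emph{links}.
\end{definition}

Since squares can be absorbed in the $P_i$, a link may equally be written as $-(g(v_i),\tilde g(v_{i+1}))$ with $g,\tilde g$ nondecreasing and Lipschitz.

\begin{definition}
A bounded open set $\cO\subset\mathbf L^2$ is a \emph{trap} for a functional $E$ if $\inf_{\cO}E<\inf_{\de\cO}E$.
\end{definition}

A trap remains a trap under perturbations of $E$ which are uniformly small on $\ov\cO$. It is also preserved by monotone approximation.

\begin{lemma}\label{monotone}
Let $\cO\subset\mathbf L^2$ be bounded and open, and let $E_j$ be a nondecreasing sequence of functionals on $\ov\cO$ with compact sublevel sets. If $\cO$ is a trap for $E_\infty=\sup_jE_j$, then it is a trap for $E_j$ for all large $j$.
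\end{lemma}

\begin{proof}
Let $\inf_\cO E_\infty<c<\inf_{\de\cO}E_\infty$. The compact sets $\de\cO\cap\{E_j\leq c\}$ decrease and have empty intersection, so they are eventually empty. On the other hand $\inf_\cO E_j<c$.
\end{proof}

By the Rellich theorem chains have compact sublevel sets in $\ov\cO$, and so do their nondecreasing limits. The main result of this section is the following.

\begin{proposition}\label{realization}
Let $\cO$ be a trap for a chain of rank $k$, and let $\Omega\subset\R^N$ be a ball or an annulus. Then there exist a polynomial $p$, a positive solution $u\in C^\infty(\ov\Omega)$ of \eqref{prob} with $f(r,s)=p(r^2,s)$, and $v\in\cO$ such that:
\begin{itemize}
\item[i)] $\mu(u)\leq k$;
\item[ii)] if $R\in O(N)$ and $u\circ R=u$, then $v\circ R=v$.
\end{itemize}
\end{proposition}

\begin{proof}
After a dilation we can suppose that $S\subset\Omega$. Let us mollify $P_i,g_i,\tilde g_i$ and add to $g_i,\tilde g_i$ a small multiple of the identity. This is a uniformly small perturbation of $E$ on $\ov\cO$. So we can also suppose that these functions are smooth and that $g_i',\tilde g_i'$ lie between two positive constants. We put $\tilde g_1(s)=g_m(s)=s$.

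\smallskip
\emph{Step 1: a functional on $H^1_0(\Omega)$.}
For small $\eta>0$ we use the variable $t=(|x|-1)/\eta$, and we denote by $U(t)$ the function $U((1+\eta t)\,\cdot)$ on $S$. Let $D_i=[2i-1,2i]$, let $t_i$ be its midpoint and let $D=D_1\cup\dots\cup D_m$. Fix smooth functions $\chi_i\geq0$ with integral one, supported in the middle third of $D_i$. Take smooth functions $0\leq\psi_\eta\leq1$, supported in the interior of $D$ and converging to $1$ there as $\eta\to0$. The weight
\[
a(t)=\eta+\psi_\eta(t)+\eta^{-1}\sum_i\alpha_i\chi_i(t)
\]
equals $\eta$ outside $D$, and $\int_D\eta/a\,dt\to0$ by dominated convergence.

For $t\in D_i$ let $\Psi_i(t,s)$ be a convex combination of $\tilde g_i(s)$, $s$ and $g_i(s)$, with coefficients which are smooth functions of $t$. We choose it equal to $\tilde g_i(s)$ near the left end of $D_i$, to $s$ on the middle third, and to $g_i(s)$ near the right end. The maps $\Psi_i(t,\cdot)$ are uniformly bi-Lipschitz diffeomorphisms of $\R$. We define a smooth function $V$ by
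\[
V(t,\Psi_i(t,s))=\de_t\Psi_i(t,s)\ \text{ if }t\in D_i,\qquad V(t,s)=0\ \text{ if }t\notin D .
\]
It satisfies $|V_s|\leq C$ and $|V|+|V_t|\leq C(1+|s|)$. For $U\in H^1_0(\Omega)$ we set $\pi U=(U(t_1),\dots,U(t_m))$ and
\begin{align*}
\cQ_\eta(U)&=\int_\Omega a(t)\Big|\nabla U-\frac{V(t,U)}{\eta}\,\frac{x}{|x|}\Big|^2dx,\\
E_\eta(U)&=\cQ_\eta(U)+\sum_{i=1}^m\int\chi_i\int_SP_i(U(t))\,dt
+\sum_{i=1}^k\Lambda_i\Big(\int\chi_i\int_SU(t)\,dt\Big)^2 .
\end{align*}
Up to a factor $1+O(\eta)$, the contribution of the shell $1\leq t\leq2m$ to $\cQ_\eta$ is
\begin{equation}\label{shell}
\int_1^{2m}\Big[\frac a\eta\,\|U_t-V(t,U)\|^2+\eta a\,\|\nabla U(t)\|^2\Big]dt ,
\end{equation}
where the gradient is taken on $S$.

\smallskip
\emph{Step 2: the limit $\eta\to0$.} We claim that for small $\eta$
\begin{equation}\label{gap}
\inf\{E_\eta(U):\pi U\in\cO\}<\inf\{E_\eta(U):\pi U\in\de\cO\}.
\end{equation}
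Given $v\in\cO$ with $E(v)<\infty$, let $U(t)=\Psi_i(t,v_i)$ on $D_i$, and let $U$ be affine in $t$ on the intervals $[2i,2i+1]$, $1\leq i<m$. For $t\leq1$ and $t\geq2m$ take $\zeta(|x|)v_1$ and $\zeta(|x|)v_m$ respectively, where $\zeta(|x|)\in C_c^\infty(\Omega\setminus\{0\})$ is fixed and equals $1$ near $S$. The region outside the shell contributes $O(\eta)$. Up to $O(\eta)$, the interval $D_i$ contributes $\alpha_i\|\nabla v_i\|^2$ to \eqref{shell}, and $[2i,2i+1]$ contributes the $i$-th link. Hence $\pi U=v$ and $E_\eta(U)\to E(v)$.

Now let $U$ be arbitrary and $v=\pi U$. On $D_i$ write $U=\Psi_i(t,Y)$. Then $Y(t_i)=v_i$ and $U_t-V(t,U)=\de_s\Psi_i(t,Y)\,Y_t$. By the Cauchy--Schwarz inequality
\begin{equation}\label{rigid}
\sup_{t\in D_i}\|U(t)-\Psi_i(t,v_i)\|^2\leq C\,\cQ_\eta(U)\int_D\frac\eta a\,dt=o(1)\,\cQ_\eta(U).
\end{equation}
In particular, for small $\eta$,
\begin{equation}\label{coercive}
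E_\eta(U)\geq\tfrac12\cQ_\eta(U)-C\qquad\text{if }\pi U\in\ov\cO .
\end{equation}
Suppose that $\eta\to0$, $\pi U_\eta\in\de\cO$ and $E_\eta(U_\eta)\leq C$. Then $\cQ_\eta(U_\eta)$ is bounded. The averages $\bar v_{i,\eta}=\int\chi_iU_\eta(t)\,dt$ satisfy $\|\bar v_{i,\eta}-U_\eta(t_i)\|\to0$ by \eqref{rigid}, and
\[
\alpha_i\|\nabla\bar v_{i,\eta}\|^2\leq\int_{D_i}\eta a\,\|\nabla U_\eta(t)\|^2dt .
\]
Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to the components of some $v\in\de\cO$. Using \eqref{rigid} again,
\[
\int_{2i}^{2i+1}\|\de_tU_\eta\|^2dt\geq\|U_\eta(2i)-U_\eta(2i+1)\|^2\longrightarrow\|g_i(v_i)-\tilde g_{i+1}(v_{i+1})\|^2,
\]
and the terms containing $P_i$ and $\Lambda_i$ converge to those of $E(v)$. Thus the lower limit of $E_\eta(U_\eta)$ is at least $\inf_{\de\cO}E$, and \eqref{gap} follows.

\smallskip
\emph{Step 3: the equation.} Fix a small $\eta$. By \eqref{rigid}, \eqref{coercive} and the growth of $V$, we have $E_\eta(U)\geq c\|U\|_{H^1_0}^2-C$ when $\pi U\in\ov\cO$. Let $\tilde V(t,s)=\int_0^sV(t,\sigma)\,d\sigma$. We expand the square in $\cQ_\eta$ and integrate the mixed term by parts, using
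\[
V(t,U)\,U_t=\de_t\big[\tilde V(t,U)\big]-\tilde V_t(t,U).
\]
Moreover, with $b=\sqrt{2a}$ and $u=bU$,
\[
\int_\Omega a|\nabla U|^2=\frac12\int_\Omega\Big[|\nabla u|^2+\frac{\Delta b}{b}\,u^2\Big].
\]
Therefore, up to an additive constant, $E_\eta(U)$ equals
\begin{equation}\label{scalar}
\int_\Omega\Big[\frac12|\nabla u|^2-\int_0^uf_0(|x|,s)\,ds\Big]dx+\sum_{i=1}^k\Big(\int_\Omega\rho_i(|x|)\,u\,dx\Big)^2,
\end{equation}
where $f_0$ and $\rho_i$ are smooth and vanish outside the shell, and $|f_0|\leq C(1+|s|)$.

If we replace $f_0,\rho_i$ by smooth functions $f_1,\tilde\rho_i$ at uniform distance at most $\omega\leq1$ from them, \eqref{scalar} changes by at most $C\omega(1+\|u\|_{H_0^1}^2)$. We fix $\omega$ so small that the coercivity and \eqref{gap} persist for all such replacements. Since the trace map $\pi$ is compact, the new functional attains its minimum on $\{\pi U\in\ov\cO\}$. By \eqref{gap} a minimum point $u$ satisfies $v:=\pi U\in\cO$. Hence it is a local minimizer in $H^1_0(\Omega)$, and
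\[
-\Delta u=f_1(|x|,u)+\sum_{i=1}^k\lambda_i\tilde\rho_i(|x|),\qquad\lambda_i=-2\int_\Omega\tilde\rho_iu .
\]
The norm of $u$ in $H^1_0$ is bounded independently of $f_1,\tilde\rho_i$. By the linear growth of the right hand side and elliptic regularity, $|u|\leq M$ with $M$ independent of $f_1,\tilde\rho_i$.

By the Weierstrass theorem and a cutoff in $s$, we can take the $\tilde\rho_i$ to be polynomials in $r^2$, and $f_1$ equal to a polynomial in $(r^2,s)$ for $|s|\leq M+1$. Then $u\in C^\infty(\ov\Omega)$ solves an equation of the required type. The second variation gives $Q_u(\psi)\geq0$ whenever $\int_\Omega\tilde\rho_i\psi=0$ for $i=1,\dots,k$, which proves i). Property ii) holds because each $v_i$ is a multiple of the restriction of $u$ to a sphere.

Finally let $\zeta_0$ be a polynomial in $|x|^2$ which is positive in $\Omega$ and vanishes on $\de\Omega$ with nonzero normal derivative. For large $C$ the function $u+C\zeta_0$ is positive. It solves an equation of the same type, with the same linearized operator, and has the same symmetries as $u$.
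\end{proof}

\begin{remark}\label{rigidlinks}
We say that a link is \emph{rigid} if it is replaced by the constraint $g_i(v_i)=\tilde g_{i+1}(v_{i+1})$, the functional being $+\infty$ when the constraint fails. This is the nondecreasing limit of the chains in which the link is multiplied by $j\to\infty$. By Lemma \ref{monotone}, Proposition \ref{realization} also holds for chains with rigid links.
\end{remark}

\begin{remark}\label{moments}
If $v_i\circ R=v_i$, then $R$ fixes the \emph{first moment} $\int_Sv_i(x)\,x$. So the solution $u$ is asymmetric provided that every element of $\cO$ has $N$ components with linearly independent first moments.
\end{remark}

\section{\textbf{Proof of asymmetry results}}

\subsection{Preliminary results}
The first lemma is the only one needed for $N=2$. In this case we identify $S$ with $\R/2\pi\mathbb Z$. For $l>0$ we call \emph{$l$-profile} a continuous function which equals $\pm1$ outside finitely many disjoint closed arcs of length $2l$, and on each of them is affine and passes from $-1$ to $1$ or from $1$ to $-1$. These arcs are its \emph{fronts}. We set
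\[
I_l(v)=\int_S|v'|^2+l^{-2}\,\text{meas}\{|v|\neq1\},
\]
so that $I_l=4\nu/l$ on $l$-profiles with $\nu$ fronts.

\begin{lemma}\label{fronts}
Let $v^0$ be an $l$-profile with $\nu\geq2$ fronts. If $v^j\to v^0$ in $L^2(S)$ and $I_l(v^j)\leq I_l(v^0)$, then for large $j$ the function $v^j$ is an $l$-profile with $\nu$ fronts, and these converge to the fronts of $v^0$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1$, so it converges uniformly. We use the inequality of Modica and Mortola \cite{MM}: since $v'=0$ a.e.\ on $\{|v|=1\}$, any arc contributes to $I_l(v)$ at least $2/l$ times the variation of $v$ on it. The fronts of $v^0$ therefore contribute at least $4\nu/l-o(1)$ to $I_l(v^j)$. Hence on the remaining $\nu$ arcs $|v^j|=1$ except on a set of measure $o(1)$, and each of them contains a point where $v^j=v^0$.

These points cut $S$ into $\nu$ arcs. Each one contributes at least $4/l$, and hence exactly $4/l$. On each of them $v^j$ is then monotone, with $|(v^j)'|=1/l$ a.e.\ on $\{|v^j|<1\}$. The conclusion follows from the uniform convergence.
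\end{proof}

In the rest of this subsection $N\geq3$ and $n=N-1$. For $e\in S$ and a function $\psi$ of one variable we write $\ell_e(x)=x\cdot e$ and $\psi_e=\psi(\ell_e)$. If $v\in L^2(S)$ has nonzero first moment, $e(v)\in S$ denotes its direction.

\begin{lemma}\label{linear}
Let $c_1=2\|\ell_e\|^2/\|\ell_e\|_1$ and, for $M\geq1$,
\[
\begin{split}
J_M(v)={}&M^3\Big[\|\nabla v\|^2-n\|v\|^2+\frac N{|S|}\Big(\int_Sv\Big)^2\Big]\\
&+M\big[\|v\|^2-c_1\|v\|_1+\|\ell_e\|^2\big].
\end{split}
\]
Then $J_M(\ell_e)=0$ for all $e\in S$, and $J_M(v)\geq M\|v-\ell_{e(v)}\|^2-C/M$ whenever $e(v)$ is defined, with $C=C(N)$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Let $e=e(v)$ and write $v=t\ell_e+v^\perp$, with $t>0$ and $v^\perp$ orthogonal to the linear functions. Expanding in spherical harmonics, the first bracket is at least $\|v^\perp\|^2$. Since $c_1\|v\|_1\leq2t\|\ell_e\|^2+C\|v^\perp\|$, the second one is at least $\|v-\ell_e\|^2-C\|v^\perp\|$. It remains to note that $M^3y^2-CMy\geq-C^2/(4M)$.
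\end{proof}

We need some facts about the operator $G=(1-\Delta)^{-1}$ on $S$. It has a positive kernel $\Phi(x\cdot y)$, it satisfies $G1=1$, and
\begin{equation}\label{Gbound}
\|Gq\|_\infty+\|Gq\|_*\leq C\|q\|_n .
\end{equation}
Since $n\geq2$, $\Phi(s)\to\infty$ as $s\to1$. Up to a factor, $\Phi$ is the only solution of $(1-s^2)\Phi''-ns\Phi'=\Phi$ which is bounded near $s=-1$. Hence $\Phi=\sum_ja_j(\frac{1+s}2)^j$ with
\[
(j+1)(j+\tfrac n2)\,a_{j+1}=(j(j+n-1)+1)\,a_j .
\]
All the $a_j$ are positive, so $\Phi,\Phi',\Phi''>0$ on $[-1,1)$. We shall use the following version of Newton's theorem.

\begin{itemize}
\item[(N)] Let $\psi$ be bounded and nondecreasing, zero on $[-1,\tau]$ and positive near $1$. Then $G\psi_e=K_e$, where $K$ is nondecreasing and coincides on $[-1,\tau]$ with a positive multiple of $\Phi$.
\end{itemize}

The last assertion follows from the differential equation. The monotonicity follows from the maximum principle on a hemisphere containing $e$, applied to the difference between $K_e$ and its reflection.

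Fix $\tau_*\in(\cos\frac\pi6,1)$ with $\Phi(\tau_*)>\Phi(0)+\Phi'(0)$. Fix also a smooth nondecreasing function $\beta$ which vanishes on $[-1,\tau_*]$ and equals $1$ near $1$. From now on $K\in C^\infty([-1,1])$ is defined by $G\beta_e=K_e$. Then
\begin{equation}\label{tangent}
K(s)>K(0)+K'(0)s\qquad\text{for }s\neq0 .
\end{equation}
This follows from strict convexity if $s\leq\tau_*$, and from $K(s)\geq K(\tau_*)$ otherwise. For an $N$-tuple $\ee=(e_1,\dots,e_N)$ of unit vectors we put
\[
b^{\ee}=\sum_{i=1}^N\beta_{e_i}.
\]

Let $y_1,\dots,y_N$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{N-1}$. For $0\leq\ep<1/N$ we define $\ee^\ep$ by $e_i^\ep=(\sqrt{1-\ep^2}\,y_i,\ep)$, and we write $b^\ep$ for the corresponding function. For $i\neq j$
\[
e_i^\ep\cdot e_j^\ep=s_\ep:=\frac{N\ep^2-1}{N-1}.
\]
For $\ep>0$ let
\[
\sigma(\ee)=\sum_{i\neq j}|e_i\cdot e_j-s_\ep|,\qquad\cK=\{\ee:\sigma(\ee)\leq\ep^2\}.
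\]
If $\ee\in\cK$, then $e_i\cdot e_j<0$ for $i\neq j$. Moreover the $e_i$ are linearly independent, because the least eigenvalue of the Gram matrix of $\ee^\ep$ is $N\ep^2$. We call $\ee\in\cK$ \emph{admissible} if $e_i\cdot e_j\geq s_\ep$ for all $i\neq j$.

To $\ee\in\cK$ we associate the orthonormal basis obtained by the Gram--Schmidt process from $e_1-e_N,\dots,e_{N-1}-e_N,e_N$. Let $R_\ee\in O(N)$ map the basis of $\ee^\ep$ to the basis of $\ee$. It depends continuously on $\ee$. We call $\ee$ \emph{normalized} if $R_\ee$ is the identity, so that $R_\ee^{-1}\ee$ is always normalized.

The next lemma provides the two components which push the $e_i$ towards a hyperplane. For $b\in L^2(S)$ and $h,z\in H^1(S)$ let
\[
\cM(b;h,z)=\kappa\Big[\frac12\|h\|_*^2-(b,h)\Big]-\delta\,(z,h-h_*)+\frac12\int_S\big[\eta^2|\nabla z|^2+|1-z^2|\big].
\]
We set $\Theta(b,z)=\min_h\cM(b;h,z)$, and $\Theta(b,z)=+\infty$ if $z\notin H^1(S)$.

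\begin{lemma}\label{medium}
There exist positive constants $h_*,\delta,\eta,\kappa$, a number $\ep\in(0,1/N)$ and a set $\cZ\subset L^2(S)$ such that:
\begin{itemize}
\item[i)] $\cZ$ is a trap for $\Theta(b^\ep,\cdot)$;
\item[ii)] $\Theta(b^\ee,z)\geq\Theta(b^\ep,z)+\sigma(\ee)$ for every $z\in\ov\cZ$ and every admissible normalized $\ee\in\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h^0=Gb^0=\sum_iK(x\cdot e_i^0)$. Since $\sum_ie_i^0=0$, \eqref{tangent} shows that $h^0$ attains its minimum only at the two poles $(0,\dots,0,\pm1)$. Let $\theta=\arccos x_N$. We can choose $h_*$, $\theta_0\in(0,\frac\pi2)$ and $\delta$ such that
\[
h^0<h_*\ \text{ on }\{\theta=\theta_0\},\qquad h^0>h_*\ \text{ on }\{\theta=\tfrac\pi2\},\qquad\delta|h^0-h_*|\leq\tfrac12 .
\]
Setting
\[
Z(z)=\frac12\int_S\big[\eta^2|\nabla z|^2+|1-z^2|\big]-\delta\,(z,h^0-h_*)
\]
and minimizing in $h$, we find
\begin{equation}\label{Theta}
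\Theta(b,z)=Z(z)-\delta\,(z,Gb-h^0)-\frac\kappa2(b,Gb)-\frac{\delta^2}{2\kappa}(z,Gz).
\end{equation}

We obtain a trap for $Z$ from a subsolution and a supersolution, in the spirit of \cite{BN}. Let $\phi(t)=\sin t$ for $|t|\leq\frac\pi2$ and $\phi(t)=\sgn t$ otherwise, and let
\[
z_-=\phi\Big(\frac{\theta-\pi/2}{\eta}\Big)\ \leq\ z_+=\phi\Big(\frac{\theta-\theta_0}{\eta}\Big).
\]
For small $\eta$ these functions are of class $C^{1,1}$. Moreover $-\eta^2\Delta z_\pm$ equals $z_\pm+O(\eta)$ on the band $\{|z_\pm|<1\}$ and vanishes elsewhere. On this band $\mp(h^0-h_*)$ is bounded below by a positive constant independent of $\eta$. For $t\in\R$ we have
\[
\tfrac12|1-(s+t)^2|-\tfrac12|1-s^2|\geq
\begin{cases}-st-t^2/2&\text{if }|s|<1,\\ |t|-t^2/2&\text{if }|s|=1.\end{cases}
\]
It follows that, for small $\eta$, some $c>0$ and all $0\leq\psi\in H^1(S)$,
\begin{equation}\label{barrier}
Z(z_\pm\pm\psi)-Z(z_\pm)\geq\frac{\eta^2}2\|\nabla\psi\|^2+c\|\psi\|_1-\frac12\|\psi\|^2 .
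\end{equation}

The function $\Xi=x_N\sum_iK'(x\cdot e_i^0)$ is odd in $x_N$, nonnegative for $x_N>0$ and positive near the north pole. If $z_-\leq z\leq z_+$, then
\[
(z,\Xi)=(z-1,\Xi)\leq-2\int_{\{\theta<\theta_0/2\}}\Xi+C\eta .
\]
We fix $\eta$ so small that \eqref{barrier} holds and the last quantity is negative.

By interpolation, $\frac32\|\psi\|^2\leq\frac{\eta^2}2\|\nabla\psi\|^2+C\|\psi\|_1^2$. So there is $d>0$ such that the right hand side of \eqref{barrier} is at least $\|\psi\|^2$ when $\|\psi\|\leq d$. Let $\cZ$ be the open $d$-neighbourhood in $L^2(S)$ of the set $\{z_-\leq z\leq z_+\}$. Decreasing $d$, we have
\begin{equation}\label{push}
(z,\Xi)\leq-c_0<0\qquad\text{for all }z\in\ov\cZ .
\end{equation}
For $z\in\de\cZ\cap H^1(S)$ let $\psi_+=(z-z_+)^+$, $\psi_-=(z_--z)^+$ and $\hat z=z-\psi_++\psi_-$. Then $\hat z\in\cZ$ and
\[
Z(z)-Z(\hat z)=\sum_\pm\big[Z(z_\pm\pm\psi_\pm)-Z(z_\pm)\big]\geq\|\psi_+\|^2+\|\psi_-\|^2=d^2 .
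\]
Thus $\cZ$ is a trap for $Z$. By \eqref{Theta} we can fix $\kappa$ so large that i) holds for all small $\ep$.

To prove ii), let $\ee$ be admissible and normalized, and let $\sigma=\sigma(\ee)$. The constants below do not depend on $\ep$. We have $e_i=(y_i',t)$, with the same $t>0$ for all $i$. The coordinates of the vectors $y_i'-y_N'$ in the Gram--Schmidt basis are smooth functions of their Gram matrix, which is uniformly nondegenerate for small $\ep$. The vector $y_N'$ is then determined by the equations $2y_N'\cdot(y_i'-y_N')=-|y_i'-y_N'|^2$. Therefore
\[
|y_i'-\sqrt{1-\ep^2}\,y_i|\leq C\sigma .
\]
Since $\ee$ is admissible and $\sum_iy_i=0$,
\[
N^2\ep^2+\sigma=\Big|\sum_ie_i\Big|^2=N^2t^2+O(\sigma^2).
\]
Recalling that $\sigma\leq\ep^2$, for small $\ep$ we get $t\leq2\ep$ and $t-\ep\geq\sigma/(6N^2\ep)$. By the mean value theorem, uniformly on $S$,
\[
Gb^\ee-Gb^\ep=(t-\ep)\,(\Xi+O(\ep))+O(\sigma).
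\]
On the other hand $(b^\ee,Gb^\ee)=\sum_{i,j}(\beta_{e_i},K_{e_j})$ is a smooth function of the products $e_i\cdot e_j$, so it differs from $(b^\ep,Gb^\ep)$ by $O(\sigma)$. Now \eqref{Theta} and \eqref{push} give, for $z\in\ov\cZ\cap H^1(S)$,
\[
\Theta(b^\ee,z)-\Theta(b^\ep,z)\geq\delta\,(c_0-C\ep)\,\frac{\sigma}{6N^2\ep}-C\sigma\geq\sigma
\]
if $\ep$ is small enough.
\end{proof}

The constants of Lemma \ref{medium} are now fixed. In the last lemma we construct a chain which produces the function $b^\ee$ and forces $\ee$ to be admissible.

\begin{lemma}\label{cables}
There exist a bounded nondecreasing Lipschitz function $\gamma$, a continuous function $\Pi\geq0$ on $\cK$ which vanishes only at admissible points, and constants $c,C>0$ with the following property. For every $\omega\in(0,1)$ there is a chain $H_\omega(v_1,\dots,v_N,w)$ of rank $N$, with some rigid links, such that:
\begin{itemize}
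\item[i)] if $e_i=e(v_i)$ and $\ee\in\cK$, then
\[
H_\omega(v,w)\geq\sum_i\|v_i-\ell_{e_i}\|^2+c\,\|\gamma(w)-b^\ee\|^2+c\,\Pi(\ee)-C\omega ,
\]
and $H_\omega(v,w)\to\infty$ as $\|w\|\to\infty$, uniformly for such $v$;
\item[ii)] there is $(v,w)$ with $\|v_i-\ell_{e_i^\ep}\|\leq\omega$ for all $i$, $\gamma(w)=b^\ep$ and $H_\omega(v,w)\leq C\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: functions supported in caps.}
Let $\varrho=\frac12\arccos(-s_\ep)\in(\frac\pi6,\frac\pi4)$. If $\ee\in\cK$, the open caps of radius $\varrho$ centered at $e_1,\dots,e_N$ are disjoint. They are also disjoint from those centered at $-e_1,\dots,-e_N$ if and only if $\ee$ is admissible.

Let $\chi$ be the characteristic function of $(\cos\varrho,1]$. By (N) there is $c_2>0$ such that $B_e=c_2\Phi_e-G\chi_e$ vanishes outside the cap centered at $e$. We have $B=B'=0$ at $s=\cos\varrho$, and
\[
\big((1-s^2)^{n/2}B'\big)'=(1-s^2)^{n/2-1}(B+1)\qquad\text{in }(\cos\varrho,1).
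\]
So $B'>0$ in this interval, and $B\to\infty$ as $s\to1$. We define
\[
\gamma=\beta\circ B^{-1}\ \text{ on }(0,\infty),\qquad\gamma=0\ \text{ on }(-\infty,0],
\]
\[
\Pi(\ee)=\Big\|\min\Big\{1,\sum_iB_{e_i},\sum_iB_{-e_i}\Big\}\Big\|^2 .
\]
Since $\cos\varrho<\tau_*$, the function $\gamma$ vanishes near $0$. It also equals $1$ for large arguments. Hence $\gamma$ and $\Pi$ have the stated properties.

For $\tau\in(\cos\varrho,1)$ let
\[
g^\tau(s)=c_\tau\,\sgn(s)\min\{(|s|-\tau)^+,1-\tau\}.
\]
By (N) we can choose $c_\tau>0$ so that $G(g^\tau(\ell_e)^+)=c_2\Phi_e$ on $\{\ell_e\leq\tau\}$. Evaluating at $-e$ and using $\Phi\geq\Phi(-1)$, we get $\|g^\tau(\ell_e)^+\|_1\leq c_2$. The function
\[
B^\tau_e=G\big(g^\tau(\ell_e)^+-\chi_e\big)
\]
equals $B_e$ on $\{\ell_e\leq\tau\}$ and is at least $c_2\Phi(\tau)-1$ elsewhere. We only consider $\tau$ so close to $1$ that $B_e^\tau\geq\min\{1,B_e\}$ and $\gamma(B^\tau_e)=\beta_e$.

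\smallskip
\emph{Step 2: the component $w$.}
Let $\tau_1,\dots,\tau_N$ be such numbers. The constants in this step do not depend on them. We put $g_i=g^{\tau_i}$, $A_0=\sum_i\|B^{\tau_i}_e\|_*^2$ and
\[
A(w;q)=\frac12\|w\|_*^2+\|w\|_1-(q,w)+A_0 .
\]
For $\ee\in\cK$ and $v_1,\dots,v_N\in L^2(S)$ let
\[
W_\pm=\sum_iB^{\tau_i}_{\pm e_i},\quad X_\pm=\sum_i\chi_{\pm e_i},\quad q_\pm=\sum_ig_i(v_i)^\pm,\quad q=q_+-q_- ,
\]
and let $\nu_i=\|g_i(v_i)-g_i(\ell_{e_i})\|_n$. By Step 1, $\|W_\pm\|_*^2=A_0$, $X_\pm\leq1$ and $\|(1-\Delta)W_\pm\|_1\leq C$. Since $g_i$ is odd, \eqref{Gbound} gives
\[
G(q_\pm-X_\pm)=W_\pm+r_\pm,\qquad\|r_\pm\|_\infty+\|r_\pm\|_*\leq C\sum_i\nu_i .
\]
The scalar product of $W_\pm$ and $r_\pm$ in $H^1(S)$ is $((1-\Delta)W_\pm,r_\pm)$, which is bounded by $C\sum_i\nu_i$. Using $q_\pm\geq0$ and $X_\pm\leq1$ we obtain
\begin{equation}\label{lower}
\begin{split}
A(w;q)&\geq A_0+\sum_\pm\Big[\frac12\|w^\pm\|_*^2-(q_\pm-X_\pm,w^\pm)\Big]\\
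&=A_0+\frac12\sum_\pm\Big[\|w^\pm-W_\pm-r_\pm\|_*^2-\|W_\pm+r_\pm\|_*^2\Big]\\
&\geq\frac14\sum_\pm\|w^\pm-W_\pm\|^2-C_0\sum_i(\nu_i+\nu_i^2).
\end{split}
\end{equation}
Now $\gamma(w)=\gamma(w^+)$ and $\gamma(W_+)=b^\ee$. Since $w^+w^-=0$, we also have $\min\{W_+,W_-\}\leq\sum_\pm|w^\pm-W_\pm|$. Hence
\begin{equation}\label{control}
\frac14\sum_\pm\|w^\pm-W_\pm\|^2\geq c\,\|\gamma(w)-b^\ee\|^2+c\,\Pi(\ee).
\end{equation}

If $\ee$ is admissible, all the $2N$ caps are disjoint. Then $w=W_+-W_-$ satisfies $\gamma(w)=b^\ee$ and $A(w;\bar q)=0$, where $\bar q=\sum_ig_i(\ell_{e_i})$. Consequently
\begin{equation}\label{upper}
A(w;q)=\big(G(\bar q-q),(1-\Delta)w\big)\leq C\sum_i\nu_i .
\end{equation}

\smallskip
\emph{Step 3: the chain.}
In a chain $w$ can interact only with $v_N$. We therefore pass the sum $q$ along the chain, storing it in the values of the $v_i$ outside $[-1,1]$. Let $T(s)=(s-1)^+-(s+1)^-$ and, for $L>0$,
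\[
\Gamma_1=g_1,\qquad\Gamma_i=g_i+LT\quad(2\leq i\leq N).
\]
We define
\[
H_\omega(v,w)=\sum_{i=1}^NJ_{M_i}(v_i)+A(w;\Gamma_N(v_N))
\]
with the rigid links
\begin{equation}\label{links}
\Gamma_i(v_i)=L\,T(v_{i+1}),\qquad i=1,\dots,N-1 .
\end{equation}
This is a chain of rank $N$, and \eqref{links} implies $\Gamma_N(v_N)=\sum_ig_i(v_i)=q$.

Since $g_i$ is bounded and Lipschitz, we can choose $M_i\geq1/\omega$, \emph{depending only on $\tau_i$ and $\omega$}, such that for all $v_i$ and $e_i$
\[
C_0(\nu_i+\nu_i^2)\leq\omega+(M_i-1)\|v_i-\ell_{e_i}\|^2 .
\]
Then i) follows from Lemma \ref{linear}, \eqref{lower} and \eqref{control}, for any choice of $L$ and of the $\tau_i$.

\smallskip
\emph{Step 4: choice of the $\tau_i$ and of $L$.}
Here $\ee=\ee^\ep$. We fix $\tau_N$ and choose $\tau_N<\tau_{N-1}<\dots<\tau_1$ successively. Suppose that $\tau_i$, and hence $M_i$, is known for some $i\geq2$. Let $\zeta_i$ be a Lipschitz function with values in $[0,1]$ which vanishes on $[-1,\tau_i]$ and equals $1$ near $1$, and let
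\[
\tilde v_i=\ell_{e_i}+\sum_{j<i}\big[(1-\ell_{e_i})\,\zeta_i(\ell_{e_j})-(1+\ell_{e_i})\,\zeta_i(-\ell_{e_j})\big].
\]
Points of $S$ have zero capacity, because $n\geq2$. So $\|\zeta_i(\ell_e)\|_*$ can be made arbitrarily small, and we can choose $\zeta_i$ such that
\begin{equation}\label{small}
J_{M_i}(\tilde v_i)<\omega,\qquad\|\tilde v_i-\ell_{e_i}\|<\omega,\qquad\|g_i(\tilde v_i)-g_i(\ell_{e_i})\|_n<\omega .
\end{equation}
We then take $\tau_{i-1}\in(\tau_i,1)$ such that $\zeta_i=1$ on $[\tau_{i-1},1]$. At the end we put $\tilde v_1=\ell_{e_1}$, which also satisfies \eqref{small}.

The cutoff functions in $\tilde v_i$ have disjoint supports. Hence $|\tilde v_i|\leq1$ and
\[
\{\pm\tilde v_i>\tau_i\}\subset\bigcup_{j\leq i}\{\pm\ell_{e_j}>\tau_i\}.
\]
Let $q_0=0$ and $q_i=\sum_{j\leq i}g_j(\tilde v_j)$. Since $\tau_j\geq\tau_i$ for $j\leq i$, we get for $i<N$
\[
\{\pm q_i>0\}\subset\bigcup_{j\leq i}\{\pm\ell_{e_j}>\tau_i\}\subset\{\tilde v_{i+1}=\pm1\}.
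\]
Therefore the functions $v_i=\tilde v_i+q_{i-1}/L$ satisfy $LT(v_i)=q_{i-1}$. They also satisfy $g_i(v_i)=g_i(\tilde v_i)$, because $g_i$ is constant on $[1,\infty)$ and on $(-\infty,-1]$. So $\Gamma_i(v_i)=q_i$ and \eqref{links} holds.

The $q_i$ are Lipschitz and do not depend on $L$. Hence for large $L$ the inequalities \eqref{small} hold with $v_i$ in place of $\tilde v_i$. Taking $w=W_+-W_-$ and using \eqref{upper} we obtain ii).
\end{proof}

\subsection{Proof of Theorem \ref{plane} and Theorem \ref{space}}

\begin{proof}[Proof of Theorem \ref{plane}]
We construct a chain of rank one with three components, ordered as $(v_1,z,v_2)$. Consider the points $\theta_j$, signs $s_j$, numbers $d_j$ and sets $\mathcal T_j$ given by
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
\theta_j&0&\pi/5&-2\pi/5&-3\pi/5&4\pi/5&\pi\\
s_j&-&+&+&-&-&+\\
d_j&4&3&1&-1&-3&-4\\
\mathcal T_j&\{1,2\}&\{2\}&\{1\}&\{2\}&\{1\}&\{1,2\}
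\end{array}
\]
The signs alternate when the points are taken in their cyclic order $\theta_0,\theta_1,\theta_4,\theta_5,\theta_3,\theta_2$, and
\begin{equation}\label{balance}
\sum_js_jd_j=-4+3+1+1+3-4=0 .
\end{equation}

Let $\alpha=\pi/20$, and let $r_1(\theta)$ and $r_2(\theta)$ be the distances on $S$ from $\theta$ to $-\alpha$ and to $\alpha$ respectively. For $i=1,2$ the numbers $r_i(\theta_j)=j\pi/5\pm\alpha$ lie in $[\alpha,\pi-\alpha]$ and increase strictly with $j$, while the $d_j$ decrease strictly. So there are smooth nonincreasing functions $A_i$ on $[0,\pi]$, constant on $[0,\frac\alpha2]$ and on $[\pi-\frac\alpha2,\pi]$, such that $A_i(r_i(\theta_j))=d_j$ and, near $r_i(\theta_j)$,
\[
A_i'\equiv-1\ \text{ if }i\in\mathcal T_j,\qquad A_i'\equiv0\ \text{ if }i\notin\mathcal T_j .
\]
Let $a_1=A_1\circ r_1$ and $a_2=-A_2\circ r_2$. The function $a_1$ is nonincreasing on $(-\alpha,\pi-\alpha)$, the function $a_2$ is nondecreasing on $(\alpha,\pi+\alpha)$, and they have the opposite monotonicity on the complementary arcs. From the table we see that $a_1,a_2$ are affine near each $\theta_j$, with
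\begin{equation}\label{data}
a_1(\theta_j)=-a_2(\theta_j)=d_j,\qquad
a_i'(\theta_j)=\begin{cases}s_j&\text{if }i\in\mathcal T_j,\\0&\text{if }i\notin\mathcal T_j.\end{cases}
\end{equation}

Let $l=(\pi-\alpha)/2$. Let $v_1^0$ be the $l$-profile with two fronts which equals $1$ on $\{r_1\leq\frac\alpha2\}$ and $-1$ on the opposite arc. Let $v_2^0$ be the one which equals $-1$ on $\{r_2\leq\frac\alpha2\}$ and $1$ on the opposite arc. Then $a_i=g_i(v_i^0)$, where $g_i$ is smooth, nondecreasing, and constant on $(-\infty,-1]$ and on $[1,\infty)$. Let $z^0$ be the $l'$-profile with six fronts, centered at the $\theta_j$ and with slopes of sign $s_j$. We take $l'$ so small that $a_1,a_2$ are affine near each of these fronts. Finally let
\[
F(v_1,z,v_2)=-\big(z,g_1(v_1)+g_2(v_2)\big)+\lambda_1\int_Sv_1+\lambda_2\int_Sv_2 .
\]

We first study $F$ on the profiles close to $v^0=(v_1^0,z^0,v_2^0)$. They are described by ten parameters: the displacements $\xi_j$ of the fronts of $z$, and the displacements $\xi_{i,+}$, $\xi_{i,-}$ of the increasing and of the decreasing front of $v_i$. The function $F$ is smooth in these parameters. By \eqref{balance} and \eqref{data}, at $\xi=0$ we have
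\[
\frac{\de F}{\de\xi_j}=2s_j(a_1+a_2)(\theta_j)=0,
\]
\[
\frac{\de F}{\de\xi_{i,+}}+\frac{\de F}{\de\xi_{i,-}}=(z^0,a_i')=-2\sum_js_ja_i(\theta_j)=0 .
\]
Since $\int_Sv_i=2(\xi_{i,-}-\xi_{i,+})$, we can choose $\lambda_1,\lambda_2$ so that $\xi=0$ is a critical point.

Each of $z$, $g_1(v_1)$, $g_2(v_2)$ is a sum of terms depending on one displacement only. So a mixed second derivative of $F$ can be nonzero only if it involves a front of $z$ and a front of some $v_i$. By \eqref{data}, $\de^2F/\de\xi_j\de\xi_{i,s}$ equals $-2$ at $\xi=0$ if $i\in\mathcal T_j$ and $s=s_j$, and vanishes otherwise. The rows of the Hessian have sum zero, because $F$ is invariant under rotations. Hence the Hessian form of $\tilde F=F+(\int_Sv_1)^2$ at $\xi=0$ is
\[
2\sum_{j=0}^5\sum_{i\in\mathcal T_j}(\xi_j-\xi_{i,s_j})^2+8(\xi_{1,+}-\xi_{1,-})^2 .
\]
Since $\mathcal T_0=\mathcal T_5=\{1,2\}$ and $s_0\neq s_5$, it vanishes only if the ten displacements are equal. Thus, among profiles, $v^0$ is a strict local minimum point of $\tilde F$ up to rotations.

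Let $\cO$ be the set of points of $\mathbf L^2$ at distance less than $d$ from some rotation of $v^0$, and let $I(v)=I_l(v_1)+I_{l'}(z)+I_l(v_2)$. If $d$ is small, Lemma \ref{fronts} shows that $I\geq I(v^0)$ on $\ov\cO$, with equality only at rotations of profiles with small displacements. Hence the functionals
\[
E_j=j\,(I-I(v^0))+\tilde F
\]
are nondecreasing in $j$ on $\ov\cO$. Their limit equals $\tilde F(v^0)$ at $v^0$ and is strictly larger at every point of $\de\cO$.

Each $E_j$ is in turn the nondecreasing limit of chains of rank one, obtained by replacing the characteristic function of $\{|s|\neq1\}$ with $\min\{1,M\,||s|-1|\}$ and letting $M\to\infty$. In particular all these functionals have compact sublevel sets in $\ov\cO$, and $\cO$ is a trap for $\sup_jE_j$. Applying Lemma \ref{monotone} twice, we conclude that $\cO$ is a trap for a chain of rank one.

The first moments of $v_1^0$ and $v_2^0$ are nonzero and have polar angles $-\alpha$ and $\pi+\alpha$. They are linearly independent, and the same is true throughout $\cO$ if $d$ is small. Proposition \ref{realization} and Remark \ref{moments} give a positive asymmetric solution with $\mu(u)\leq1$. By Remark \ref{stable}, $\mu(u)=1$.
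\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
With the notation of Lemma \ref{medium} and Lemma \ref{cables}, let
\[
E_\omega(v_1,\dots,v_N,w,h,z)=\omega^{-1/2}H_\omega(v,w)+\cM(\gamma(w);h,z).
\]
This is a chain of rank $N$ with rigid links, whose last two links are $-\kappa(\gamma(w),h)$ and $-\delta(h,z)$. Let $\cU$ be the open set defined by
\begin{equation}\label{U}
\min_{e\in S}\|v_i-\ell_e\|<\tfrac12\|\ell_e\|\ \ (1\leq i\leq N),\qquad\sigma(\ee)<\ep^2,\qquad z\circ R_\ee\in\cZ ,
\end{equation}
where $e_i=e(v_i)$. The first condition ensures that $\ee$ is well defined and continuous on $\ov\cU$. We put
\[
\Theta_0=\inf_\cZ\Theta(b^\ep,\cdot),\qquad\Theta_1=\min\Big\{\Theta_0+\ep^2,\ \inf_{\de\cZ}\Theta(b^\ep,\cdot)\Big\}.
\]
By Lemma \ref{medium} i), $\Theta_0<\Theta_1$.

Fix $z\in\cZ\cap H^1(S)$, let $h$ minimize $\cM(b^\ep;\cdot,z)$, and take $(v,w)$ from Lemma \ref{cables} ii). As $\omega\to0$ we have $\ee\to\ee^\ep$, so the point $(v,w,h,z)$ belongs to $\cU$ for small $\omega$. At this point $E_\omega\leq\Theta(b^\ep,z)+C\omega^{1/2}$. Hence
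\begin{equation}\label{inside}
\limsup_{\omega\to0}\ \inf_\cU E_\omega\leq\Theta_0 .
\end{equation}

Next consider a sequence $\omega\to0$ and points $(v,w,h,z)\in\de\cU$, depending on $\omega$, at which $E_\omega$ is bounded above. Since $\gamma$ and $\cZ$ are bounded, \eqref{Theta} shows that $\cM(\gamma(w);h,z)$ is bounded below on $\ov\cU$. By Lemma \ref{cables} i),
\[
\|v_i-\ell_{e_i}\|\to0,\qquad\|\gamma(w)-b^\ee\|\to0,\qquad\Pi(\ee)\to0 .
\]
Along a subsequence $R_\ee^{-1}\ee$ converges to an admissible normalized $\bar\ee\in\cK$. Let $\bar z=z\circ R_\ee\in\ov\cZ$. The functional $\Theta$ is unchanged when both its arguments are composed with the same orthogonal map. By \eqref{Theta} it is Lipschitz in $b$ on bounded sets, uniformly for bounded $z$. Using Lemma \ref{medium} ii) we get
\[
E_\omega(v,w,h,z)\geq\Theta(b^{\bar\ee},\bar z)-o(1)\geq\Theta(b^\ep,\bar z)+\sigma(\ee)-o(1).
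\]
For small $\omega$ the first condition in \eqref{U} holds. As our points lie on $\de\cU$, either $\sigma(\ee)=\ep^2$ or $\bar z\in\de\cZ$. In both cases the right hand side is at least $\Theta_1-o(1)$. This proves that
\begin{equation}\label{boundary}
\liminf_{\omega\to0}\ \inf_{\de\cU}E_\omega\geq\Theta_1 .
\end{equation}

By \eqref{inside} and \eqref{boundary} we can fix $\omega$ with $\inf_\cU E_\omega<\inf_{\de\cU}E_\omega$. On $\ov\cU$ the components $v_i$ and $z$ are bounded in $L^2(S)$, and $E_\omega\to\infty$ as $\|w\|+\|h\|\to\infty$. So the intersection of $\cU$ with a large ball is a trap for $E_\omega$. In this trap the first moments of $v_1,\dots,v_N$ are linearly independent, because $\ee\in\cK$. The theorem follows from Proposition \ref{realization}, Remark \ref{rigidlinks} and Remark \ref{moments}.
\end{proof}

\section{\textbf{Some examples}}

A first consequence concerns the cooperative systems studied in \cite{DP1}, \cite{DGP} and \cite{DP2}. Let $f$ and $u$ be given by Theorem \ref{plane} or Theorem \ref{space}. For $m\geq2$ and $\lambda>0$ consider
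\begin{equation}\label{system}
\begin{cases}
-\Delta u_i=f(|x|,u_i)+\lambda\sum_{j=1}^m(u_j-u_i)\quad&\text{in }\Omega\\
u_i=0&\text{on }\de\Omega
\end{cases}
\end{equation}
for $i=1,\dots,m$. This is a gradient system, and all the off-diagonal entries of the Jacobian matrix of its nonlinearity equal $\lambda$. So it is cooperative and fully coupled in every open subset of $\Omega$. It has the positive asymmetric solution $U=(u,\dots,u)$.

Write a test function as $\psi_i=\bar\psi+\psi_i'$ with $\sum_i\psi_i'=0$. The quadratic form of the linearized system at $U$ becomes
\[
m\,Q_u(\bar\psi)+\sum_{i=1}^m\Big[Q_u(\psi_i')+\lambda m\int_\Omega(\psi_i')^2\Big].
\]
For large $\lambda$ the sum is nonnegative, and the Morse index of $U$ equals $\mu(u)$. Hence, whatever the number of equations, convexity cannot be dropped from the results of \cite{DP1} and \cite{DP2} on solutions of index at most $N$, in any dimension. When $N=2$, the convexity of the derivatives cannot be dropped from the theorem of Damascelli, Gladiali and Pacella \cite[Theorem 1.2]{DGP} on solutions of index at most $N-1$. Our examples do not decide the latter question for $N\geq3$.

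\smallskip
A second consequence concerns constrained minimization. Let $k=1$ if $N=2$ and $k=N$ if $N\geq3$. By Step 3 in the proof of Proposition \ref{realization}, after modifying $f$ for large $|s|$ our solution is a local minimizer in $H^1_0(\Omega)$ of
\[
\int_\Omega\Big[\frac12|\nabla u|^2-\int_0^uf(|x|,s)\,ds\Big]dx
\]
under the $k$ linear constraints $\int_\Omega\tilde\rho_i(|x|)\,u\,dx=\text{const}$. The functional and the constraints are invariant under polarization with respect to hyperplanes through the origin. This invariance is the basis of the symmetry proofs for global minimizers in \cite{SW} and \cite{BWW}. Our examples show that it gives no symmetry for local minimizers, even in a disk and with a single linear constraint.

\end{document}
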